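# Cohen–Macaulay modules over skew hypersurfaces: all quadrics, and the ADE classification in every degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be algebraically closed of characteristic $\ne2$. Let
$$S=k\langle z_1,\dots,z_n\rangle/(z_iz_j-q_{ij}z_jz_i),\qquad q_{ii}=q_{ij}q_{ji}=1,$$
where the $z_i$ have positive degrees with gcd $1$. Let $\mathfrak m$ be the ideal generated by the variables, let $0\neq f\in\mathfrak m^2$ be a homogeneous normal element of degree $d$, and put $A=S/(f)$.

We study the stable category $\underline{\mathrm{CM}}^{\mathbb Z}(A)$ of graded maximal Cohen–Macaulay (MCM) right modules. Let $\iota(A)$ be the number of indecomposable non-free graded MCM modules up to isomorphism and shift. We say that $A$ has *finite CM type* if $\iota(A)<\infty$. We write $D^b(\Lambda)$ for $D^b(\operatorname{mod}\Lambda)$.

### Known results

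For quadrics in variables of degree one, $\underline{\mathrm{CM}}^{\mathbb Z}(A)$ is the derived category of an even Clifford algebra [BEH, SV, MU]. In arbitrary dimension it has been computed for the following skew families.

- **Higashitani–Ueyama [HU].** For $q_{ij}=\pm1$ and $f=z_1^2+\dots+z_n^2$, it is $D^b(k^{2^r})$, where $r$ is the nullity of a matrix over $\mathbb F_2$.
- **Ueyama [U].** For $q_{ij}=\pm1$ and $f=z_1^2+\dots+z_{n-1}^2$, it is the derived category of a product of Nakayama algebras.
- **Oshio–Ueyama [OU].** For a normal element $f=z_1z_2+z_3z_4+\cdots$ involving all variables, with last term $z_n^2$ when $n$ is odd, it is $D^b(k)$ or $D^b(k^2)$.

Chen–Li–Wu [CLW] classify noncommutative isolated quadric singularities of dimension two. Beyond quadrics, noncommutative Kleinian singularities are treated in [CKMW]. For commutative hypersurfaces over $\mathbb C$, finite CM type characterizes the simple singularities [BGS, Kn, AR], whose graded stable categories are described by Dynkin quivers [KST, BIY].

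### New results

Theorem A computes the stable category for **every** normal quadric in **every** standard graded skew polynomial algebra. Theorem B allows **arbitrary degree and arbitrary weights**: over $\mathbb C$, it classifies the skew hypersurfaces of finite CM type and computes all their stable categories.

For Laurent monomials $a,b$, define $q(a,b)$ by $ab=q(a,b)ba$. By Lemma 1 below, we may choose the skew-commuting variables of $S$ so that
$$f=g(y_1,\dots,y_c)+x_1^2+\dots+x_m^2+u_1v_1+\dots+u_hv_h,\qquad g\in(y_1,\dots,y_c)^3,\tag{1}$$
where $n=c+m+2h$. Normality forces $q(x_i,x_j)=\pm1$.

Let $\Xi$ be the symmetric matrix over $\mathbb F_2$, indexed by $0,\dots,m$, with zero diagonal and
$$\Xi_{0i}=1,\qquad(-1)^{\Xi_{ij}}=-q(x_i,x_j)\qquad(1\le i\ne j\le m).$$
This is the bordered adjacency matrix of [HU]. Put $N=\ker\Xi$ and $r=\dim N$.

Suppose first that all variables have degree $1$ and $d=2$, so that $g=0$. Choose $\tau_j\in k^*$ with $fy_j=\tau_j^2y_jf$. Then $q(x_i,y_j)=\pm\tau_j$. Define $\mathbf b_j\in\mathbb F_2^{m+1}$ by
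$$b_{j,0}=1,\qquad(-1)^{b_{j,i}}=-q(x_i,y_j)/\tau_j.$$
Choose a complement $N'$ of $N$. Let $\mathbf b_j'\in N'$ be the unique vector with $\mathbf a^T\Xi\mathbf b_j'=\mathbf a^T\mathbf b_j$ for all $\mathbf a\in N'$. Put
$$p_{ij}=(-1)^{\mathbf b_i'^T\Xi\mathbf b_j'}\,q(y_i,y_j)\,\tau_i/\tau_j.$$

**Theorem A.** *For every such quadric, $\underline{\mathrm{CM}}^{\mathbb Z}(A)\simeq D^b(\Lambda)$, where*
$$\Lambda=\frac{k\langle\alpha_1,\dots,\alpha_c\rangle}{(\alpha_i^2,\ \alpha_i\alpha_j+p_{ij}\alpha_j\alpha_i)}\rtimes N$$
*and $\mathbf a\in N$ multiplies $\alpha_j$ by $(-1)^{\mathbf a^T\mathbf b_j}$. The algebra $\Lambda$ is basic, has dimension $2^{r+c}$, and has $2^r$ simple modules. Moreover,*
$$\iota(A)=2^r\ \text{ if }c=0,\qquad\iota(A)=\aleph_0\ \text{ if }c=1,\qquad\iota(A)=|k|\ \text{ if }c\ge2.$$
*Every skew group algebra of a quantum exterior algebra by a diagonally acting elementary abelian $2$-group occurs as such a $\Lambda$.*

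The equivalences of [HU], [U] and [OU] lie in the cases $c=h=0$; $c=1,\ h=0$; and $c=0,\ m\le1$, respectively.

Now allow arbitrary degrees. In the following table, $c$ is the number of variables occurring in $g$, we write $y,z$ for $y_1,y_2$, and $D_3=A_3$.

| $g$ | $\Delta$ | $\Delta'$ | $\mu$ | $\epsilon$ |
|---|---|---|---|---|
| $0$ (with $c=0$) | $A_1$ | $A_1$ | | |
| $y^{2s+1}$, $s\ge1$ | $A_{2s}$ | $A_{2s}$ | | |
| $y^3+z^3$ | $D_4$ | $D_4$ | | |
| $y^3+yz^3$ | $E_7$ | $E_7$ | | |
| $y^3+z^5$ | $E_8$ | $E_8$ | | |
| $y^{2s}$, $s\ge2$ | $A_{2s-1}$ | $D_{s+1}$ | $y^s$ | $1$ |
| $y^2z+z^{2s}$, $s\ge2$ | $A_{4s-1}$ | $D_{2s+1}$ | $z^s$ | $1$ |
| $y^2z+z^{2s+1}$, $s\ge1$ | $A_{4s+1}$ | $D_{2s+2}$ | $yz^{-s}$ | $0$ |
| $y^3+z^4$ | $E_6$ | $E_6$ | $z^2$ | $1$ |

Define a character $\chi:N\to\{\pm1\}$ by $\chi=1$ in the first five rows, and otherwise by
$$\chi(a_0,\dots,a_m)=(-1)^{\epsilon a_0}\prod_{i=1}^mq(x_i,\mu)^{a_i}.$$
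Let $d_0$ be the gcd of $d$ and the degrees of all $x_i$ and $y_j$. In §2 we write $A$ as a cocycle twist of a commutative hypersurface ring. We call its equation $w$ the *shadow* of $f$.

**Theorem B.** *Let $k=\mathbb C$. The following are equivalent.*

1. *$A$ has finite CM type.*
2. *The shadow $w$ is a simple (ADE) singularity.*
3. *In suitable skew-commuting variables, $f$ has the form (1) with $g$ in the table.*

*In that case $\underline{\mathrm{CM}}^{\mathbb Z}(A)\simeq D^b(\mathbb CQ)^{\times\nu}$, where*
$$Q\text{ has type }\begin{cases}\Delta'&\chi=1,\\ \Delta&\chi\ne1,\end{cases}\qquad\nu=\begin{cases}d_0\,|\ker\chi|&m\ge1,\\ d_0&m=0.\end{cases}$$
*Moreover, $\iota(A)$ is $2\nu/d$ times the number of positive roots of $Q$.*

**Corollary C.** *Let $k=\mathbb C$, and let $0\ne I\subset\mathfrak m^2$ be generated by homogeneous normal elements. Then $S/I$ is AS-Gorenstein of finite CM type if and only if $I=(f)$ with $f$ as in Theorem B(3).*

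In [HU], the commutation signs affect only the number of copies of $A_1$. In higher degree they can also change the Dynkin type. For example, take $f=y^{2s}+x_1^2+x_2^2$ with $y$ central of degree $1$. We get $D^b(\mathbb CA_{2s-1})$ if $x_1,x_2$ commute, and $D^b(\mathbb CD_{s+1})^{\times2}$ if they anticommute.

## 2. Reduction to commutative matrix factorizations

### 2.1 The shadow and the normal form

We use the standard description of quotients by normal elements as color commutative algebras; compare [FM].

Write $z_if=fa$ with $a\in S$. Comparing highest and lowest terms in a monomial order gives $a\in k^*z_i$. Hence $q(z_i,-)$ is constant on the monomials of $f$. So $q$ descends to an alternating bicharacter on
$$L=\mathbb Z^n/\langle\text{differences of exponents of monomials of }f\rangle.$$
We write $\vec a$ for the $L$-degree of $a$, and $\vec d$ for that of $f$. Let $K$ be the kernel of $\deg:L\to\mathbb Z$, and fix $\ell_0\in L$ of degree $1$.

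Choose a bicharacter $\sigma$ on $L$ whose commutator $\sigma(\ell,\ell')/\sigma(\ell',\ell)$ is $q(\ell,\ell')$. For example, on generators $\ell_i$ of a cyclic decomposition, take $\sigma(\ell_i,\ell_j)=q(\ell_i,\ell_j)$ for $i<j$, and $1$ otherwise.

For an $L$-graded algebra $E$, let $E^\sigma$ be $E$ with the product $a*b=\sigma(\vec a,\vec b)ab$. Up to isomorphism it depends only on the commutator of $\sigma$, because symmetric $k^*$-valued cocycles are coboundaries.

We have $S=P^\sigma$ with $P=k[z_1,\dots,z_n]$. The *shadow* $w\in P$ is the element corresponding to $f$. It has the same monomials as $f$, and it is unique up to rescaling the variables and $w$. With $R=P/(w)$, we have $A=R^\sigma$.

Any system of $L$-homogeneous coordinates on $P$ is a system of skew-commuting variables for $S$. We may therefore make $L$-graded coordinate changes in $P$. In all our normal forms the exponent vectors of the displayed monomials are linearly independent. Their nonzero coefficients can thus be rescaled to $1$, in either $P$ or $S$, without changing $q$.

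**Lemma 1.** *An $L$-graded coordinate change brings $w$ to the form (1).*

*Proof.* Let $V$ be the span of the variables. The quadratic part $w_2$ of $w$ lies in $\sum_\ell V_\ell V_{\vec d-\ell}$. Diagonalize the components with $2\ell=\vec d$, and put the others in rank normal form. This gives $w_2=\sum x_i^2+\sum u_iv_i$.

Now write
$$w=w_2+g(y)+\sum x_ia_i+\sum(u_ib_i+v_ib_i')$$
with homogeneous $a_i,b_i,b_i'\in\mathfrak m^j$ and $j\ge2$. The substitution
$$x_i\mapsto x_i-a_i/2,\qquad v_i\mapsto v_i-b_i,\qquad u_i\mapsto u_i-b_i'$$
gives an expression of the same form with $j$ replaced by $2j-1$. The process stops because $P_d\cap\mathfrak m^j=0$ for large $j$. ∎

Whenever we pass to a normal form, we redefine $L$ using that form and pull $\sigma$ back.

### 2.2 Moving the noncommutativity into the coefficients

Let $T=(kK)^\sigma$, with basis $t_\kappa$ of degree $\kappa\in K$. Let $B=R\otimes T$ be the ordinary tensor product, graded by total $L$-degree. The *initial degree* of a graded module $M$ is the least $\deg\ell$ with $M_\ell\ne0$.

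**Lemma 2.** *There is an equivalence $\operatorname{gr}^{\mathbb Z}A\simeq\operatorname{gr}^LB$ of categories of finitely generated graded modules that preserves initial degrees.*

*Proof.* We have $L=\mathbb Z\ell_0\oplus K$, and $B$ has a homogeneous unit in each degree $\kappa\in K$. So $M\mapsto\bigoplus_iM_{i\ell_0}$ is an equivalence from $\operatorname{gr}^LB$ to $\operatorname{gr}^{\mathbb Z}B'$, where $B'=\bigoplus_iB_{i\ell_0}$.

Put $\bar\ell=\ell-(\deg\ell)\ell_0$. Then $B'=\bigoplus_\ell R_\ell\otimes t_{-\bar\ell}$ is the twist of $R$ by $\sigma(\bar\ell,\bar\ell')$. This bicharacter has commutator
$$q(\ell,\ell')\,\vartheta(\ell')^{\deg\ell}\,\vartheta(\ell)^{-\deg\ell'},\qquad\vartheta=q(-,\ell_0).$$
Hence $B'$ is isomorphic to the Zhang twist of $A$ by the diagonal automorphism $\vartheta$. Zhang's equivalence of graded module categories [Z] preserves the underlying graded spaces. ∎

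The proof works for any $L$-graded quotient of $P$. In particular, $P\otimes T$ and $k[y]\otimes T$ are graded noetherian of finite graded global dimension, and their finitely generated graded projectives are free.

From now on we identify
$$\mathcal C:=\underline{\mathrm{CM}}^{\mathbb Z}(A)=\underline{\mathrm{CM}}^L(B)=D^b(\operatorname{gr}^LB)/\mathrm{perf}.$$
This is an algebraic, idempotent complete triangulated category.

The exact functor $F=-\otimes T$ preserves MCM modules and induces $F:\underline{\mathrm{CM}}^L(R)\to\mathcal C$. For $\kappa\in K$ we have $F(X(\kappa))\cong FX$. Adjunction gives
$$\operatorname{Hom}(FX,FY)=\bigoplus_{\kappa\in K}\operatorname{Hom}(X,Y(\kappa))\otimes t_{-\kappa},\tag{2}$$
with factorwise composition.

Let $J\subset P$ be the ideal of partial derivatives of $w$. The next lemma adapts a standard commutative argument; compare [D].

**Lemma 3.** *As a thick subcategory, $\mathcal C$ is generated by the modules killed by $J$. The number of $[2]$-orbits of indecomposable objects of $\mathcal C$ is $d\,\iota(A)$.*

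*Proof.* Let $M$ be an MCM $B$-module. By Rees's lemma and finite global dimension, $M$ has projective dimension at most $1$ over $P\otimes T$. As in [E], $M$ is the cokernel of a matrix $\phi$ over $P\otimes T$, with $\phi\psi=\psi\phi=w$ for some $\psi$.

Differentiating these identities shows that each $\partial_iw$ is null-homotopic on the complete resolution of $M$. So $\partial_iw$ acts as zero on every object of $\mathcal C$. Consequently $M$ is a summand, in $\mathcal C$, of its Koszul complex on $\partial_1w,\dots,\partial_nw$. The cohomology of that complex is killed by $J$.

The factorization also shows that $M[2]\cong M(\vec d)$, so $[2]$ lowers initial degrees by $d$. There are $\iota(A)$ indecomposable non-free MCM modules of each initial degree. This gives the count. ∎

### 2.3 Matrix factorizations

Put $\widetilde L=(L\oplus\mathbb Z\pi)/(2\pi-\vec d)$, with $\deg\pi=d/2$. Elements of $L$ are called *even*, and the others *odd*.

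A *factorization* of $w$ is a finitely generated $\widetilde L$-graded free $P$-module with an endomorphism $\delta$ of degree $\pi$ such that $\delta^2=w$. Shifting by an odd element changes the sign of $\delta$. By [E], the homotopy category of factorizations is $\underline{\mathrm{CM}}^L(R)$, with $[1]=(\pi)$.

Let $E(X,Y)=\bigoplus_\gamma E^\gamma(X,Y)$ be the cohomology of the Hom complex. Then $\operatorname{Hom}(X(\alpha),Y(\beta))=E^{\beta-\alpha}(X,Y)$, compatibly with composition.

We write $(a,b)$ for the rank-one factorization of $ab$. If $w=\sum a_ib_i$ and the $a_i$ form a regular sequence, then the Koszul factorization $\bigotimes(a_i,b_i)$ represents $P/(a_1,a_2,\dots)$ up to shift [E, D].

For $w$ as in (1), let $\Gamma$ be the abelian group generated by $\vec y_1,\dots,\vec y_c,\pi$, with the relations that each monomial of $g$ has degree $2\pi$. Then
$$\widetilde L=\Gamma\oplus\mathbb F_2^m\oplus\mathbb Z^h,$$
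where the last two summands have bases $\xi_i=\vec x_i-\pi$ and $\vec u_i$. Put
$$Z=\bigotimes_i(x_i,x_i)\otimes\bigotimes_i(u_i,v_i).$$

The cohomology endomorphism algebra of $(u_i,v_i)$ is $k$. That of $(x_i,x_i)$ is $k\oplus ke_i$, where $e_i=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is odd of degree $\xi_i$. For $\Gamma$-graded factorizations $X,Y$ of $g$, the Künneth formula therefore gives
$$E(X\otimes Z,Y\otimes Z)=E(X,Y)\otimes\mathrm{Cl},\tag{3}$$
with the Koszul sign rule. Here $\mathrm{Cl}$ is the Clifford algebra on the anticommuting units $e_1,\dots,e_m$. For a vector $\mathbf a$ over $\mathbb F_2$, we write $e_{\mathbf a}=\prod e_i^{a_i}$.

## 3. Proof of Theorem A

**Step 1: extending the twist.** We have $q(\vec d,\vec x_i)=1$ and $q(\vec d,\vec u_i)\,q(\vec d,\vec v_i)=1$. So there is a character $\tau$ of $L$ with
$$\tau^2=q(\vec d,-),\qquad\tau(\vec d)=\tau(\vec x_i)=1,\qquad\tau(\vec y_j)=\tau_j.$$
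The alternating bicharacter
$$q'(\ell,\ell')=q(\ell,\ell')\,\tau(\ell)^{\deg\ell'}\,\tau(\ell')^{-\deg\ell}$$
agrees with $q$ on $K$ and satisfies $q'(\vec d,-)=1$. It descends to $L/\mathbb Z\vec d=\widetilde L/\mathbb Z\pi$, and we pull it back to $\widetilde L$.

Since $T$ depends only on $q|_K$, in this section we may define $T$ using a bicharacter $\sigma$ on $\widetilde L$ with commutator $q'$.

Put $\omega=\ell_0-\pi$. The kernel of $\deg$ on $\widetilde L$ is $\widetilde K=K\sqcup(K+\omega)$. For a factorization $X$ of $0$ over $k[y]$, put
$$\Psi X=F(X\otimes Z)\oplus F\big((X\otimes Z)(\omega)\big).$$
Then $\Psi(X(\gamma))\cong(\Psi X)[\deg\gamma]$ for $\gamma\in\Gamma$. Also, for every $\gamma\in\widetilde L$, the object $F((X\otimes Z)(\gamma))$ is a summand of $(\Psi X)[\deg\gamma]$.

**Step 2: two objects.** Let $O=k[y]$, with zero differential. Let $Y_a$ be the Koszul cochain complex on $y_1^a,\dots,y_c^a$. Its terms are $O\big(\sum_{j\in I}(a\vec y_j-\pi)\big)$ for $I\subset\{1,\dots,c\}$. Put
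$$U=\Psi O,\qquad M=\Psi Y_1.$$

The factorization $O\otimes Z$ represents $P/(x,u)$ up to shift. Taking cones of the $v_i$ produces $P/J=k[y]$. Since $k[y]\otimes T$ has finite graded global dimension, Lemma 3 gives $\operatorname{thick}U=\mathcal C$.

We have
$$E(O,O)=k[y],\qquad E(Y_1,O)=k,\qquad E(Y_1,Y_1)=\textstyle\bigwedge(\theta_1,\dots,\theta_c).$$
Here $k$ lies in degree $0$, and $\theta_j$ has degree $\pi-\vec y_j\in\widetilde K$. By (2) and (3),
$$\operatorname{Hom}(M,M[i])=\operatorname{Hom}(M,U[i])=0\ \ (i\ne0),\qquad\operatorname{Hom}(U,U[i])=0\ \ (i<0).\tag{4}$$

**Step 3: the algebra $D=\operatorname{End}M$.** Put $\mathcal E=\bigwedge(\theta)\otimes\mathrm{Cl}$, and let $M_0,M_1$ be the two summands in the definition of $M$. Then
$$\operatorname{Hom}(M_i,M_j)=\bigoplus_{\kappa\in K}\mathcal E^{\kappa+(j-i)\omega}\otimes t_{-\kappa}.$$
Send $\phi\otimes t$ to $\phi\otimes t_\omega^{-j}\,t\,t_\omega^i\in\mathcal E\otimes(k\widetilde K)^\sigma$. This respects composition. It identifies $\operatorname{Hom}(M_i,M_j)$ with the part of parity $j-i$ in $\bigoplus_\gamma\mathcal E^\gamma\otimes t_{-\gamma}\cong\mathcal E^\sigma$. Thus
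$$D\cong\begin{pmatrix}\mathcal E^\sigma_{\rm even}&\mathcal E^\sigma_{\rm odd}\\ \mathcal E^\sigma_{\rm odd}&\mathcal E^\sigma_{\rm even}\end{pmatrix}=\mathcal E^\sigma\oplus\mathcal E^\sigma e_0,\qquad e_0=\operatorname{diag}(1,-1).$$

So $D$ has a basis of squarefree ordered monomials in $e_0,\dots,e_m,\theta_1,\dots,\theta_c$. The relations are $e_i^2\in k^*$, $\theta_j^2=0$, and
$$e_ie_j=(-1)^{\Xi_{ij}}e_je_i,\qquad e_i\theta_j=(-1)^{b_{j,i}}\theta_je_i,\qquad\theta_i\theta_j=-q'(\vec y_i,\vec y_j)\,\theta_j\theta_i.$$
The $e_i$ generate a semisimple twisted group algebra, so the $\theta_j$ generate the radical of $D$.

**Step 4: $\mathcal C\simeq D^b(D)$.** By (4) and [Ke], there is an exact functor $\Phi=\operatorname{RHom}(M,-)$ from $\mathcal C$ to the derived category of $D$. It satisfies $\Phi M=D$, and it is bijective on morphisms whose source lies in $\operatorname{thick}M$. By (4), $\Phi U$ is a finite-dimensional module. Hence $\Phi$ takes values in $D^b(D)$.

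The octahedral axiom gives $\Psi Y_a\in\operatorname{thick}M$. The projection $Y_a\to O$ induces a map $\Psi Y_a\to U$. Its cone is an iterated extension of the objects $U[(a-1)|I|+1]$ with $I\neq\emptyset$, and all these shifts are at least $a$. So for $a>i+1$, (4) gives
$$\operatorname{Hom}(U,U[i])\cong\operatorname{Hom}(\Psi Y_a,U[i]).$$
The same holds after applying $\Phi$, because the module $\Phi U$ has no negative self-extensions. Therefore $\Phi$ is bijective on every $\operatorname{Hom}(U,U[i])$, and so it is fully faithful.

The $\theta_j$ kill $\Phi U$, so this module is semisimple. Every indecomposable summand of $M$ has a nonzero map to $U$, by (4) and because $U$ generates $\mathcal C$. Hence every simple $D$-module is a summand of $\Phi U$. The essential image of $\Phi$ is thick, so $\Phi$ is an equivalence.

**Step 5: Morita reduction.** Since $\Xi$ is nondegenerate on $N'$, the $e_{\mathbf a}$ with $\mathbf a\in N'$ span a full matrix algebra $D'$. The elements $\alpha_j=\theta_je_{\mathbf b_j'}$ and the $e_{\mathbf a}$ with $\mathbf a\in N$ centralize $D'$. Together with $D'$ they generate $D$.

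We have $\mathbf b_i'^T\mathbf b_j=\mathbf b_i'^T\Xi\mathbf b_j'=\mathbf b_j'^T\mathbf b_i$. The relations of Step 3 then give
$$\alpha_j^2=0,\qquad\alpha_i\alpha_j=-p_{ij}\alpha_j\alpha_i,\qquad e_{\mathbf a}\alpha_j=(-1)^{\mathbf a^T\mathbf b_j}\alpha_je_{\mathbf a}\quad(\mathbf a\in N).$$
The $e_{\mathbf a}$ with $\mathbf a\in N$ commute, so after rescaling they form a copy of the group $N$. We obtain a surjection $D'\otimes\Lambda\to D$. Both sides have dimension $2^{m+1+c}$, so it is an isomorphism. Thus $\mathcal C\simeq D^b(\Lambda)$, and $\Lambda/\operatorname{rad}\Lambda=kN\cong k^{2^r}$.

**Step 6: counting and realization.** We apply Lemma 3.

- If $c=0$, there are $2^{r+1}$ orbits under $[2]$, so $\iota(A)=2^r$.
- If $c=1$, each block of $\Lambda$ is a cyclic quiver on one or two vertices with radical square zero. These algebras are derived discrete, with countably infinitely many indecomposable complexes up to shift [V, U].
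- If $c\ge2$, every vertex of the separated quiver of $\Lambda/(\operatorname{rad}^2\Lambda,\alpha_3,\dots,\alpha_c)$ has valency two. Its components have type $\widetilde A$, so $\Lambda$ has $|k|$ indecomposable modules. There are at most $|k|$ finitely presented $A$-modules, so $\iota(A)=|k|$.

Finally, take $h=0$ and $m=r+1$ pairwise anticommuting variables $x_i$. Then $N$ consists of the even-weight vectors with $a_0=0$. Any choice of $q(x_i,y_j)=\pm1$ and $q(y_i,y_j)\in k^*$ makes $f$ central. These choices realize arbitrary characters $\mathbf b_j|_N$ and arbitrary parameters $p_{ij}$. ∎

## 4. Theorem B: computing the category

Let $k=\mathbb C$ and assume (3). We prove the stated equivalence. By Lemma 3 and Gabriel's theorem, it implies the formula for $\iota(A)$, and hence (1).

Let $\mathcal D$ be the homotopy category of $\Gamma$-graded factorizations of $g$. These are the maximally graded matrix factorizations of $g$. We use the following known commutative result.

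> For each row of the table, $\mathcal D\simeq D^b(\mathbb C\Delta)$.

For $c\le1$ this is classical. For $c=2$, [HS, Theorem 1] identifies $\mathcal D$ with the Fukaya–Seidel category of the Berglund–Hübsch transpose of $g$, which is a simple singularity of type $\Delta$. The resulting Dynkin description is also recorded in [OT]. Note that the transpose of $y^2z+z^a$ is $y^2+yz^a$, of type $A_{2a-1}$.

The group $\Gamma$ has rank one. Its presentation shows that its torsion subgroup $G=\ker(\deg|_\Gamma)$ is as follows.

- In the last four rows, $G\cong\mathbb Z/2$, generated by $\vec\mu-\epsilon\pi$.
- For $y^3+z^3$, $G\cong\mathbb Z/3$, generated by $\vec y-\vec z$.
- In the other rows, $G=0$.

**Lemma 4.** *There is a basic tilting object $U\in\mathcal D$ with $\operatorname{End}U=\mathbb C\Delta$, for some orientation of $\Delta$, such that $U(\gamma)\cong U$ for all $\gamma\in G$. The induced action of $G$ on the vertices of $\Delta$ is faithful.*

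*Proof.* We may assume $G\ne0$. The Auslander–Reiten quiver $\mathbb Z\Delta$ has an integer height function that increases by one along each arrow. It is unique up to a constant, so automorphisms of finite order preserve it. The vertices of heights $0$ and $1$ therefore form a $G$-stable section. Let $U$ be their sum.

Suppose $\gamma\in G$ fixes each vertex of this section. It commutes with the Auslander–Reiten translation, so it fixes every isomorphism class in $\mathcal D$.

Let $X$ be the Koszul factorization of the residue field. Its differential has entries in $\mathfrak m$, so the graded space $X/\mathfrak mX$ is a homotopy invariant. Up to a common shift, its degrees are $\sum_{j\in I}(\pi-\vec y_j)$ for $I\subset\{1,\dots,c\}$. In every row of the table, $\deg y_j<d/2$. So only $I=\emptyset$ attains the minimum of $\deg$, and $X(\gamma)\cong X$ forces $\gamma=0$. ∎

### A tilting object

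Let $L'$ be the even part of $\Gamma\oplus\mathbb F_2^m$. Then $\deg L'=d_0\mathbb Z$, and $K'=K\cap L'$ is the even part of $G\oplus\mathbb F_2^m$. Put $M=F(U\otimes Z)$.

By (2) and (3), $\operatorname{Hom}(M,M(i\ell_0)[j])=0$ unless $d_0\mid i$. Also,
$$\operatorname{Hom}(M,M[j])=\bigoplus_{\kappa=(\gamma,\mathbf a)\in K'}\operatorname{Hom}_{\mathcal D}(U,U(\gamma)[j])\otimes e_{\mathbf a}\otimes t_{-\kappa}.\tag{5}$$
By Lemma 4, this vanishes for $j\ne0$.

Every $\ell\in L$ can be written as $i\ell_0+\ell'+\kappa$ with $0\le i<d_0$, $\ell'=(\gamma,\mathbf a)\in L'$ and $\kappa\in K$. Since $e_{\mathbf a}$ is invertible, $(X\otimes Z)(\ell')\cong X(\gamma)\otimes Z$. So the thick subcategory generated by the $M(i\ell_0)$, $0\le i<d_0$, contains $F(X\otimes Z)(\ell)$ for all $X\in\mathcal D$ and $\ell\in L$.

Taking $X$ to represent the residue field, and then taking cones of the $v_i$, we obtain all shifts of $F(R/\mathfrak m)=T$. Since $J$ is $\mathfrak m$-primary, every finitely generated graded module killed by $J$ is filtered by these shifts.

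By Lemma 3, $\bigoplus_{0\le i<d_0}M(i\ell_0)$ is a tilting object. Hence, by [Ke],
$$\mathcal C\simeq(\operatorname{perf}H)^{\times d_0},\qquad H=\operatorname{End}M.\tag{6}$$

### The algebra $H$

By (5), $H=\bigoplus_{\kappa\in K'}H_\kappa$, with $H_0=\mathbb C\Delta$ and a unit in every $H_\kappa$.

Let $K_0\subset K'$ be the group of even-weight vectors in $\mathbb F_2^m$. For $\mathbf a\in K_0$, put $s_{\mathbf a}=1\otimes e_{\mathbf a}\otimes t_{\mathbf a}$. Since $e_{\mathbf a}$ is even, for $\phi\in H_\kappa$ with $\kappa=(\gamma,\mathbf a')$ we have
$$s_{\mathbf a}\phi=\beta(\mathbf a,\kappa)\,\phi s_{\mathbf a},\qquad\beta(\mathbf a,\kappa)=(-1)^{\mathbf a^T\mathbf a'}q(\mathbf a,\kappa)\in\{\pm1\}.\tag{7}$$

Let $\Xi'$ be $\Xi$ with row and column $0$ removed. Inside $L$, the element $\mathbf a$ equals $\sum a_i\vec x_i$ minus a multiple of $\vec d$. We know that $q(\vec d,\vec x_j)=1$ and $q(x_i,x_j)=(-1)^{\Xi_{ij}+1+\delta_{ij}}$. It follows that
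$$q(\mathbf a,\vec x_j)=(-1)^{(\Xi'\mathbf a)_j+a_j},\qquad q(\mathbf a,\vec d)=1.\tag{8}$$
Hence $\beta(\mathbf a,\mathbf a')=(-1)^{\mathbf a^T\Xi'\mathbf a'}$ on $K_0$.

Let $N_0$ be the radical of this form. If $m=0$, then $N_0=0$. If $m\ge1$, then $N_0$ consists of the $\mathbf a\in K_0$ with $\Xi'\mathbf a=a_0(1,\dots,1)^T$ for some $a_0$. In that case $\mathbf a\mapsto(a_0,\mathbf a)$ identifies $N_0$ with $N$.

The $s_{\mathbf a}$ span a semisimple twisted group algebra $C$. Its centre is spanned by those with $\mathbf a\in N_0$, so $C$ is a product of $|N_0|$ matrix algebras. Moreover,
$$H':=\bigoplus_{\mathbf a\in K_0}H_{\mathbf a}=\mathbb C\Delta\otimes C.$$

**Case 1: $K'=K_0$.** This happens exactly when $G=0$, or when $m=0$ and $\epsilon=1$. Then $H=H'$ is Morita equivalent to $(\mathbb C\Delta)^{|N_0|}$. This agrees with the theorem: in the first situation $\Delta=\Delta'$ and $\chi=1$, and in the second $\chi\ne1$.

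In the remaining cases, $K'=K_0\oplus\langle\rho\rangle$ with $\langle\rho\rangle\cong G$.

- If $|G|=3$, take $\rho=\vec y-\vec z$. Then $\beta(-,\rho)=1$.
- If $|G|=2$, take $\rho=\vec\mu-\epsilon\vec x_1$.

Suppose $|G|=2$ and $m\ge1$. Then $q(\vec d,\vec\mu)=q(\vec x_1,2\vec\mu)=1$, because $2\vec\mu=\epsilon\vec d$. For $\mathbf a\in N_0$, equations (7) and (8) give
$$\beta(\mathbf a,\rho)=(-1)^{\epsilon a_1}(-1)^{\epsilon(a_0+a_1)}\prod_iq(x_i,\mu)^{a_i}=\chi(a_0,\mathbf a).$$

**Case 2: $K'\ne K_0$ and $\chi=1$.** The character $\beta(-,\rho)$ is trivial on $N_0$, so it equals $\beta(-,\mathbf a')$ for some $\mathbf a'\in K_0$. Take $\mathbf a'=0$ if $|G|=3$, and replace $\rho$ by $\rho+\mathbf a'$. Then (7) gives
$$H=H''\otimes C,\qquad H''=\bigoplus_{\kappa\in\langle\rho\rangle}H_\kappa.$$

By Lemma 4, there is a unit $\phi\in H_\rho$ whose conjugation permutes the vertex idempotents by a diagram automorphism of order $|G|$. It sends arrows to scalar multiples of arrows. Since $\Delta$ is a tree, we can make all these scalars $1$ by multiplying $\phi$ by an invertible combination of vertex idempotents. Then $\phi^{|G|}$ is central in $\mathbb C\Delta$, hence a scalar, and we rescale it to $1$.

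Thus $H''=\mathbb C\Delta\rtimes G$. By Reiten–Riedtmann [RR], these skew group algebras are Morita equivalent to path algebras as follows:
$$(A_{2j-1},\mathbb Z/2)\mapsto D_{j+1},\qquad(E_6,\mathbb Z/2)\mapsto E_6,\qquad(D_4,\mathbb Z/3)\mapsto D_4.$$
So $H$ is Morita equivalent to $(\mathbb C\Delta')^{|N_0|}$.

**Case 3: $K'\ne K_0$ and $\chi\ne1$.** Here $m\ge1$, and $H=H'\oplus H'\phi$ for a unit $\phi\in H_\rho$. For $\mathbf a\in N_0=N$, conjugation by $\phi$ multiplies $s_{\mathbf a}$ by $\chi(\mathbf a)$. It therefore exchanges the primitive central idempotents of $H'$ in pairs, with no fixed point.

Let $\eta$ be the sum of one idempotent from each pair. Then $\phi\eta\phi^{-1}=1-\eta$, so $H\eta H=H$ and $\eta H\eta=\eta H'$. Hence $H$ is Morita equivalent to $(\mathbb C\Delta)^{|N|/2}$, and $|N|/2=|\ker\chi|$.

Together with (6), the three cases give $\mathcal C\simeq D^b(\mathbb CQ)^{\times\nu}$. ∎

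## 5. Theorem B: the classification

We keep $k=\mathbb C$, and put $w$ in the form (1).

### Proof of (1) ⇒ (2)

**Step 1: $R$ has finitely many indecomposable $L$-graded MCM modules up to shift.**

Let $X$ be such a module, shifted to have initial degree $0$. Let $M$ be an indecomposable summand of the MCM $B$-module $FX$. As an $R$-module, $FX=\bigoplus_{\kappa\in K}X(\kappa)$, and each summand has a local endomorphism ring.

By the Krull–Schmidt–Azumaya theorem, $M|_R$ has an indecomposable summand, and every such summand is isomorphic to some $X(\kappa)$. So $M$ has initial degree $0$ and determines $X$ up to shift. By Lemma 2 and (1), there are only finitely many possible $M$.

**Step 2: $R$ has an isolated singularity.** This is a multigraded version of Auslander's theorem.

By Step 1, a single power $\mathfrak m^a$ kills the stable endomorphism rings of all $L$-graded MCM modules that are locally free away from $\mathfrak m$. In the singularity category, every graded module of finite length is isomorphic to such a module. So $\mathfrak m^a$ kills $\operatorname{Ext}^1_R(X,Y)$ whenever $X$ is $L$-graded MCM and $Y$ is $L$-graded of finite length.

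Now let $Y$ be any finitely generated $L$-graded module. In each fixed degree, the map
$$\operatorname{Ext}^1_R(X,Y)\to\operatorname{Ext}^1_R(X,Y/Y_{\ge j})$$
is injective for large $j$. Hence $\mathfrak m^a$ kills $\operatorname{Ext}^1_R(X,Y)$. Taking $Y$ to be the first syzygy of $X$, we see that every $L$-graded MCM module is locally free away from $\mathfrak m$.

The radical ideal $\mathfrak a$ of the singular locus is stable under the group $\operatorname{Hom}(L,\mathbb C^*)$, so it is $L$-graded. Apply the preceding conclusion to a high syzygy of $R/\mathfrak a$. If $\mathfrak p\ne\mathfrak m$ were a minimal prime of $\mathfrak a$, the residue field of the singular ring $R_{\mathfrak p}$ would have finite projective dimension. This is impossible.

**Step 3: passing to $g$.** If $c=0$, then $w$ has type $A_1$. So let $c>0$. By Step 2 and Euler's identity, the $\partial_jg$ form a regular sequence. They lie in $(y)^2$.

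Suppose the exponent vectors of $g$ do not span $\mathbb Q^c$. Then there is a nontrivial relation $\sum a_jy_j\partial_jg=0$ with $a_j\in\mathbb Q$. All syzygies of a regular sequence are Koszul, so $a_jy_j\in(y)^2$ for all $j$, a contradiction.

Hence $\Gamma$ has rank one. Let $\Gamma_0$ be its even part. The kernel $G_0$ of $\deg|_{\Gamma_0}$ is then finite.

Let $X$ be an indecomposable factorization of $g$. Setting $x=u=v=0$ in $X\otimes Z$ gives a direct sum of shifts of $X$. So, up to shift, $X$ is a summand of the restriction of an indecomposable factorization of $w$. By Step 1, the ring $R_g=\mathbb C[y]/(g)$ has finitely many indecomposable $\Gamma_0$-graded MCM modules up to shift.

Rescale the $\mathbb Z$-grading of $R_g$ so that $\deg\Gamma_0=\mathbb Z$. For a $\mathbb Z$-graded MCM module $Y$, form the $\Gamma_0$-graded module $\bigoplus_{\gamma\in\Gamma_0}Y_{\deg\gamma}$. As a $\mathbb Z$-graded module, it is a sum of twists of $Y$ by diagonal automorphisms, one for each character of $G_0$. In particular it is MCM and has $Y$ as a summand. So $R_g$ has finite $\mathbb Z$-graded CM type.

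By Auslander–Reiten [AR], a positively graded Cohen–Macaulay $\mathbb C$-algebra of finite graded CM type has a completion of finite CM type. By Buchweitz–Greuel–Schreyer [BGS], a singular complete complex hypersurface of finite CM type is simple. Thus $g$, and hence $w$, is simple. ∎

### Proof of (2) ⇒ (3)

We must reach the table using only $L$-graded coordinate changes.

Since $w$ is simple, $c\le2$. If $c=1$, then $g=y^a$ with $a\ge3$. Let $c=2$. By the standard properties of simple curve singularities [Y, Chapter 8], $g$ is reduced, its cubic part $g_3$ is nonzero, and $g\notin(y,z^2)^3$ in any coordinates.

The group $\operatorname{Hom}(L,\mathbb C^*)$ scales $g_3$. If $g_3$ has a repeated factor, the group therefore scales each linear factor of $g_3$, so these factors are $L$-homogeneous. This leaves three cases.

**(a) $g_3=y^3$.** By homogeneity, $g=y^3+ay^2z^i+byz^j+b'z^l$. Completing the cube is a graded change and removes the second term. Since $g\notin(y,z^2)^3$, either $b\neq0$ and $j=3$, or $b'\ne0$ and $l\in\{4,5\}$. If $bb'\ne0$, homogeneity gives $3j=2l$, which is impossible in either situation. So $g$ is $y^3+yz^3$, $y^3+z^4$ or $y^3+z^5$.

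**(b) $g_3=y^2z$.** The other possible monomials are $y^i$ with $i\ge4$, $yz^j$ with $j\ge3$, and $z^l$ with $l\ge4$. Since $g$ is reduced, one of the last two kinds occurs. This forces $\deg y>\deg z$, which excludes $y^i$. Completing the square is a graded change and gives $g=y^2z+z^l$ with $l\ge4$.

**(c) $g_3$ is squarefree.** It has at least two monomials, so $\deg y=\deg z$ and $g=g_3$. If $\vec y=\vec z$, every linear change is graded, and we reach $y^3+z^3$. Otherwise no two monomials of $g$ are adjacent in the list $y^3,y^2z,yz^2,z^3$. Up to exchanging the variables, $g$ is then $y^3+z^3$ or $y^2z+z^3$.

Together with §4, this completes the proof of Theorem B. ∎

### Proof of Corollary C

The "if" direction follows from Theorem B. For the converse, define $L$ using the differences of exponents within each normal generator of $I$. As in §2.1, $S/I=R^\sigma$ for an $L$-graded quotient $R$ of $P$.

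Twisting identifies the $L$-graded module categories of $R$ and $R^\sigma$, preserving free modules and the residue field. So $R$ is Gorenstein. Lemma 2 and Step 1 above apply unchanged, so $R$ has finitely many indecomposable $L$-graded MCM modules up to shift.

We finish with Herzog's argument [H]. The syzygy functor permutes the non-free ones, so the Betti numbers of the residue field are bounded. A commutative local ring whose residue field has bounded Betti numbers is a hypersurface. Hence the ideal of $R$ in $P$ is principal, and it has an $L$-homogeneous generator. This generator is normal in $S$ and generates $I$. Now apply Theorem B. ∎
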